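# Listing Minimum Hedge $k$-Cuts with an Asymptotically Optimal Exponent

Claude

*Autonomous unpublished manuscript*

## Abstract

In Hedge $k$-Cut, the edges of a graph come in groups called hedges, and we seek the fewest hedges whose deletion leaves at least $k$ components. For $n$ vertices, $m$ hedges and optimum $\ell$, Fomin, Golovach, Korhonen, Lokshtanov, and Saurabh [SODA 2025] gave an algorithm with running time $\binom{O(k\log n)+\ell}{\ell}n^{O(k)}m^{O(1)}$. With $b=\log_2(\ell/\log n)$, the exponent of $n$ in this bound grows like the product $kb$.

We replace this product by the maximum of $k$ and $b$. For every $\varepsilon>0$, all optimum solutions can be listed in expected time $f_\varepsilon(k)\,n^{(1+\varepsilon)\max\{k,b\}}(n+m)^{O_\varepsilon(1)}$. A bound of the same form holds for their number, and it is asymptotically tight for $k\le\ell\le n^{o(1)}$. The same algorithm also runs in expected time $\binom{\lceil\log_2 n\rceil+\ell}{\ell}n^{2k}(n+m)^{O(1)}$.

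## 1 Introduction

Consider a multigraph with $n$ vertices whose edges are divided into $m$ groups, called *hedges*. The Hedge $k$-Cut problem asks for a smallest set of hedges whose removal leaves at least $k$ connected components. We write $\ell$ for the size of such a set. Hedges model links that fail together, and the problem contains minimum $k$-cut in graphs and in hypergraphs.

For $k=2$, Ghaffari, Karger, and Panigrahi [GKP17] solved the problem in time $n^{O(\log\ell)}$. Jaffke, Lima, Masařík, Pilipczuk, and Souza [JLM+23] showed that a polynomial-time algorithm would refute the Exponential Time Hypothesis. Fomin, Golovach, Korhonen, Lokshtanov, and Saurabh [FGK+25] proved that the problem is fixed-parameter tractable in $\ell$ for every fixed $k$. Their running time is
$$\binom{O(k\log n)+\ell}{\ell}\cdot n^{O(k)}\cdot m^{O(1)},$$
and they bound the number of optimum solutions in the same way. To our knowledge, this is the best previous fixed-parameter bound for general $k$.

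Two things make this bound large: the number of parts, and the presence of hedges that touch most vertices. We show that, asymptotically, one pays only for the worse of the two. Put
$$M=\max\{k,\ \log_2(\ell/\log n)\}$$
and consider the two quantities
$$f_\varepsilon(k)\cdot n^{(1+\varepsilon)M+c_\varepsilon},\tag{1}$$
$$\binom{\lceil\log_2 n\rceil+\ell}{\ell}\cdot n^{2k}.\tag{2}$$
Here $\varepsilon>0$ is arbitrary, and the function $f_\varepsilon$ and the constant $c_\varepsilon$ depend only on $\varepsilon$. Our main result is the following.

**Theorem 1.** *There is a randomized algorithm that, with high probability, lists all optimum hedge $k$-cut-sets. For every $\varepsilon>0$, its expected running time is at most $(n+m)^{O(1)}$ times the smaller of (1) and (2).*

The algorithm does not depend on $\varepsilon$. For $\ell=2^k\log n$, the bound of [FGK+25] is $n^{\Theta(k^2)}$, while (1) is $f(k)\,n^{k+o(k)}$. Bound (2) removes $k$ from the binomial coefficient and needs no factor $f(k)$. It is the elementary part of the theorem, and most of the paper concerns (1).

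The analysis also bounds the number of solutions.

**Theorem 2.** *The number of optimum hedge $k$-cut-sets is at most twice the smaller of (1) and (2).*

Finally, both terms of the maximum are necessary.

**Theorem 3.** *Let $n,\ell\ge k\ge2$. Some hedge graph with $n$ vertices and optimum $\ell$ has $\binom nk$ optimum hedge $k$-cut-sets. If $d=\lfloor\log_2\frac{n}{2(\ell+k)}\rfloor\ge1$, then some hedge graph with at most $n$ vertices and optimum $\ell$ has at least $(\ell/d)^d$ of them.*

For fixed $k$ and $k\le\ell\le n^{o(1)}$, this gives $n^{(1-o(1))(M-1)}$ solutions. In this range the optimal exponent, both for the number of solutions and for listing them, is therefore $(1+o(1))M$ as $M\to\infty$.

**Techniques.** The algorithm is recursive random contraction in the style of Karger and Stein [KS96], applied to hedges as in [GKP17, FPZ23]. Its cost is governed by the probability that random contraction leaves at least $k$ vertices. For (2), we combine the cut-or-contract recurrence of [FGK+25] with the estimate obtained by isolating $k-1$ random vertices, used in [CXY21].

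For graphs, Gupta, Harris, Lee, and Li [GHLL22] lowered the exponent from $2k$ to $k$. They proved that there are only $O_k(n)$ cuts of weight less than $2\ell/k$. Their analysis adds up edge weights, which is too crude when a single hedge touches a constant fraction of the vertices. Our substitute is a counting lemma for arbitrary random partitions. Roughly, if every $k$-partition is preserved with probability at most $\gamma^k$, then at most $n^{\alpha+\varepsilon}$ sets are preserved with probability noticeably above $\gamma^{\alpha+1}$. Its proof borrows the use of contraction and of sunflower cores from [GHLL22], and an energy argument from weak regularity [FK99].

The lemma shows that components which are often left untouched die out at the optimal rate. The other components are merged so often that their number falls at this rate too. To apply this, we condition on keeping $k$ vertices and show that, over suitable time intervals, the conditioned process is close in relative entropy to one with fixed rates. This step is in the spirit of correlation rounding [RT12].

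**Related work.** Chandrasekaran, Xu, and Yu [CXY21] introduced Hedge $k$-Cut and gave quasipolynomial bounds, quoted in [FGK+25] as $n^{O(k\log\ell)}$. Fox, Panigrahi, and Zhang [FPZ23] solved Hypergraph $k$-Cut in time $\tilde O(mn^{2k-2})$ and extended their method to hedges. A bound of the form $n^{O(k+\log\ell)}$, which follows from (2), may be implicit in these analyses. Chandrasekaran, Chekuri, and Zhu recently described a simpler fixed-parameter algorithm for $k=2$ [CCZ26a, Remark A.8] and studied random contraction in polymatroids [CCZ26b]. For graphs, the number of minimum $k$-cuts is at most $k^{O(k^2)}n^k$ [GHLL22].

## 2 Preliminaries

Logarithms are natural unless a base is shown. As in [FGK+25], a hedge $e$ is a family of disjoint vertex sets of size at least two, its *components*, and $|e|$ is the number of vertices they cover. A hedge *crosses* a set $S$ if one of its components meets both $S$ and its complement. It crosses a partition if it crosses some part. A *hedge $k$-cut* is a partition into $k$ nonempty parts, and its *cut-set* consists of the hedges crossing it. A hedge graph is *$(k,\ell)$-connected* if all these cut-sets have size at least $\ell$. Every partition with at least $k$ parts is then crossed by at least $\ell$ hedges.

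The contraction $G/e$ identifies the vertices within each component of $e$ and discards hedges that no longer cross anything. It has at least $|e|/2$ fewer vertices than $G$. We regard its vertices as subsets of $V(G)$. A set is *connected* if it is a vertex of $G/F$ for some set $F$ of hedges. If $G$ is $(k,\ell)$-connected, then so is $G/e$, and $G-e$ is $(k,\ell-1)$-connected.

A partition *preserves* a set that is a union of its parts. It preserves another partition if it preserves each of its parts. Given a probability distribution $\mu$ on partitions, $E_X$ denotes the event that $X$ is preserved, and $u(X)=\mu(E_X)$.

In the *contraction process with rates $w$*, each hedge $e$ arrives at the times of an independent Poisson process of rate $w_e$ and is contracted on arrival. The graph at time $t$ is $G_t$, and $N_t$ is its number of vertices. When all rates are $1$, we write
$$P_G(\tau)=\Pr[N_\tau\ge k],\qquad R(\tau)=e^{\ell\tau}P_G(\tau).$$
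Considering the first arrival gives $P_G'=\sum_e(P_{G/e}-P_G)$.

## 3 Algorithm

Theorems 1 and 2 both follow from one estimate.

**Theorem 4.** *Let $G$ be $(k,\ell)$-connected, with $n\ge k\ge2$ and $\ell\ge1$. For $0\le\tau\le4\log(2n)$, the value $R(\tau)$ is at most each of (1) and (2).*

### 3.1 Description of the algorithm

Optimum $0$ is detected directly. Given a guess $\ell\ge1$, put $p=1/(2\ell)$ and $T=\lceil2\ell\log(2n)\rceil$, and call $\mathrm{Branch}(G,0)$.

> $\mathrm{Branch}(G,i)$
> 1. If $G$ has fewer than $k$ vertices, return.
> 2. If $i=T$, output the set of hedges of $G$ if it has size at most $\ell$, and return.
> 3. Make one call $\mathrm{Branch}(G',i+1)$, and with probability $(1-p)^{-\ell}-1$ a second one. For each call, obtain $G'$ afresh by contracting each hedge independently with probability $p$.

*Proof of Theorems 1 and 2 from Theorem 4.* Suppose that the guess is at most the optimum. Then every output is an optimum cut-set. Put $h=-\log(1-p)$, so that $Th\le4\log(2n)$. The expected number of calls at depth $i$ that pass line 1 is $e^{\ell ih}P_G(ih)=R(ih)$. This bounds the time of one run.

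Now let the guess be correct, and fix an optimum cut-set $C$. The calls whose ancestry contracts no hedge of $C$ form a Galton–Watson tree with offspring mean $1$ and at most two children per node. Its probability $s_i$ of reaching depth $i$ satisfies $s_{i+1}\ge s_i-s_i^2/2$, so $s_T\ge1/(T+1)$.

Let $U$ be the set of hedges outside $C$, and choose $F\subseteq U$ with $|F|<n$ and $G/F=G/U$. The shape of the tree is independent of which hedges of $U$ are sampled. Along the path to its first node of depth $T$, each hedge of $F$ is missed with probability at most $1/(2n)$. If none is missed, that node outputs $C$. Thus a run outputs $C$ with probability at least $1/(2T+2)$.

We try $\ell=1,2,\dots$, make polynomially many runs for each guess, and stop at the first guess that produces output. There are at most $2^m$ solutions, and a run makes at most $2^{T+1}$ calls. So polynomially many repetitions make both the failure probability and the expected cost of too large guesses negligible.

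For Theorem 2, take $\tau=\log(2n)$. The event $G_\tau=G/U$ has probability at least $e^{-\ell\tau}/2$. These events are disjoint for different $C$, so there are at most $2R(\tau)$ solutions. ∎

### 3.2 Analysis: an elementary bound

**Lemma 5.** *Let $a,b>0$ satisfy*
$$(1-x/2)^a\le\max\{(1-x)^{k-1},2^{-b}\}\quad\text{for all }x\in[0,1].\tag{3}$$
*Then every $(k,\ell)$-connected hedge graph has $R(\tau)\le n^a(1-2^{-b})^{-\ell}$ for all $\tau$. Condition (3) holds for $a=2k-2+b$.*

*Proof.* For $n\ge k$, put $n'=n-k+2$ and $\Psi=(n')^a(1-2^{-b})^{-\ell}$. We prove $R\le\Psi$ by induction on $n+m$. The case $\ell=0$ is trivial. Let $x_e=\min\{1,|e|/n'\}$ and $\rho_e=(1-x_e/2)^a$. By induction, $e^{\ell\tau}P_{G/e}(\tau)\le\rho_e\Psi$.

*Large hedges.* Suppose that $\rho_e\le2^{-b}$ for some $e$. Since $P_G=(1-e^{-\tau})P_{G/e}+e^{-\tau}P_{G-e}$, induction gives $R\le2^{-b}\Psi+(1-2^{-b})\Psi=\Psi$.

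*Small hedges.* Otherwise, (3) gives $\rho_e\le(1-x_e)^{k-1}$ for all $e$. A uniformly random set of $k-1$ vertices avoids $e$ with probability at least $(1-x_e)^{k-1}$. Isolating these vertices gives a $k$-cut, so at most $m-\ell$ hedges are avoided. Hence $\sum_e\rho_e\le m-\ell$. The formula for $P_G'$ now gives $R'\le(m-\ell)(\Psi-R)$, and $R(0)=1\le\Psi$.

It remains to check (3) for $a=2k-2+b$. The case $x=1$ is clear. Otherwise put $s=\log_2(2-x)\in(0,1]$. The function $2(1-s)/s+\log_2(2^s-1)$ vanishes at $s=1$. Its derivative $-2/s^2+1/(1-2^{-s})$ is nonpositive, because $1-2^{-s}\ge s/2$. So the function is nonnegative, which means $2^{-2(1-s)}\le(1-x)^s$. Therefore
$$(1-x/2)^a=2^{-(2k-2+b)(1-s)}\le\big((1-x)^{k-1}\big)^s\,(2^{-b})^{1-s}.\qquad∎$$

Take $d=\lceil\log_2n\rceil$ and $2^{-b}=d/(d+\ell)$. The standard entropy estimate for binomial coefficients gives
$$R(\tau)\le n^{2k-2}\,\frac{(d+\ell)^{d+\ell}}{d^d\,\ell^\ell}\le n^{2k-2}\sqrt{8d}\binom{d+\ell}{\ell}.$$
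This proves bound (2).

### 3.3 Analysis: contraction at fixed rates

We need the following counting lemma, which is proved in Section 4.

**Lemma 6.** *Let $\alpha\ge0$ be an integer, $\varepsilon,\gamma\in(0,1)$ and $\delta>\gamma^{\alpha+1}$. For every sufficiently large $k$ there is $C$ with the following property. Let $G$ be a hedge graph with $N$ vertices, let $\mu$ be a distribution on partitions of $V(G)$, and let $\Delta\ge1$. Suppose that*

*(a) $u(Y)\le\gamma^k$ for every partition $Y$ with at least $k$ parts, and*

*(b) every set $S$ with $u(S)>\gamma^k$ is crossed by at most $\Delta$ hedges.*

*Then, for every $s\ge1$, the number of connected sets $S$ with $|S|\le s$ and $u(S)\ge\delta$ is at most $C$ if $\alpha=0$, and at most $C\Delta^\alpha Ns^{\alpha-1+\varepsilon}$ if $\alpha\ge1$.*

For rates $w_e\in[0,1]$, define
$$D(w)=\ell-\sum_e(1-w_e),\qquad J_0(w)=\sum_ew_e\log\frac1{w_e},\qquad J(w)=D(w)+J_0(w).$$
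Here $\ell-J(w)\ge0$ is the relative entropy, per unit time, of rates $w$ with respect to rates $1$. The next lemma says that $\log N_t$ falls at speed about $J/a$.

**Lemma 7.** *For every $\varepsilon>0$ there is $\theta>0$, and for every sufficiently large $k$ there is $C\ge1$, such that the following holds. Let $G$ be $(k,\ell)$-connected with $N$ vertices and $\ell\ge1$. Let $a\ge k$, and let all rates lie in $\{0\}\cup[2^{-a},1]$. Put $\Delta=2^{a+1}\ell$ and $x=tJ(w)/a$. Then*
$$\Pr\big[N_t\ge k\ \text{ and }\ N_t>C\Delta^CNe^{-(1-\varepsilon)x}\big]\le Ce^{-\theta x}.$$

*Proof.* We may assume that $\varepsilon$ is small and $x$ is large in terms of $\varepsilon$. We prove the statement with $19\varepsilon$ in place of $\varepsilon$. The value of $C$ may change from line to line.

**Normalization.** Suppose that $D(w)<0$, and let $w^\lambda_e=\min\{1,\lambda w_e\}$. As $\lambda$ grows, $D(w^\lambda)$ increases to $\ell-|\{e:w_e=0\}|\ge J(w)>0$. So it vanishes at some $\lambda>1$. Up to that point,
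$$\frac{d}{d\lambda}\frac{J(w^\lambda)}{\lambda}=-\frac{D(w^\lambda)}{\lambda^2}\ge0.$$
Replacing $(w,t)$ by $(w^\lambda,t/\lambda)$ therefore does not decrease $x$, and it only removes arrivals. Hence we may assume $D\ge0$, that is, $J_0\le J$. Put $c=J/a$, so that $x=ct$.

**Blocks.** Let $L=\varepsilon^{-4}$ and divide time into blocks of length $L/c$. The *score* of a block is $\iota=DL/c+\sum\log(1/w_e)$, where the sum is over its arrivals. The score has mean $aL$ and variance at most $a^2L$. If $F$ is the set of hedges crossing a partition with at least $k$ parts, then
$$\mathbb E[e^\iota;\ \text{no hedge of }F\text{ arrives}]\le\exp\Big(\frac Lc\Big(D+\sum_{e\notin F}(1-w_e)-\sum_{e\in F}w_e\Big)\Big)=e^{(\ell-|F|)L/c}\le1.\tag{4}$$

A block is *good* if $\iota\ge(1-\varepsilon)aL$. By Chebyshev's inequality, it is bad with probability at most $\varepsilon^2$. Contracting the arrivals of one block in $G$ gives a partition of $V(G)$. Let $\mu$ be its law conditioned on the block being good, and let $\mu'$ be its law conditioned on $\iota\ge\varepsilon aL/2$. By (4), these satisfy hypothesis (a) of Lemma 6 with $\gamma=e^{-(1-2\varepsilon)L}$ and $\gamma'=e^{-\varepsilon L/4}$, respectively.

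For a vertex set $S$, let $d(S)$ and $d^*(S)$ be the sums of $w_e$ and of $w_e\log(1/w_e)$ over the hedges crossing $S$. A block preserves $S$ with probability $e^{-d(S)L/c}$. If $u(S)>\gamma^k$ or $u'(S)>(\gamma')^k$, this probability is at least $e^{-2kL}$, so $d(S)\le2kc\le2\ell$. Thus (b) holds for both distributions, in the graph formed by the hedges of positive rate. Connected sets will refer to this graph.

**Light sets.** Call $S$ *light* if $d(S)\le c/\varepsilon$ and $d^*(S)\le(1-\varepsilon)J$. Conditioned on preserving a light set $S$, the score has mean at least $\varepsilon aL$ and variance at most $a^2L$. Hence
$$u'(S)\ge\tfrac12e^{-L/\varepsilon}\ge(\gamma')^K,\qquad\text{where }K=\lceil8/\varepsilon^2\rceil.$$
By Lemma 6 for $\mu'$, at most $C\Delta^KNs^{K-1+\varepsilon}$ light connected sets have size at most $s$.

Put $\gamma_1=e^{-(1-3\varepsilon)L}>\gamma$. For an integer $g\ge0$, let $s=\gamma_1^{-g}$. The first $g$ good blocks preserve $S$ with probability $u(S)^g$. We divide the light connected sets of size at most $s$ into classes.

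- At most $C$ of them have $u(S)>\gamma_1$, by Lemma 6 for $\mu$.
- For $1\le\alpha<K$, at most $C\Delta^KNs^{\alpha-1+\varepsilon}$ have $\gamma_1^{\alpha+1}<u(S)\le\gamma_1^\alpha$. Each of these is preserved with probability at most $s^{-\alpha}$.
- The remaining ones number at most $C\Delta^KNs^{K-1+\varepsilon}$. Each is preserved with probability at most $s^{-K}$.

By Markov's inequality, with probability at least $1-e^{-\varepsilon x}$ at most $C+C\Delta^KNs^{-1+\varepsilon}e^{\varepsilon x}$ of these sets are preserved. We require this for every $g\le T:=\lfloor x/L\rfloor$. We also require that at most $\varepsilon T$ of the first $T$ blocks are bad, which fails with probability at most $e^{-\varepsilon T}$.

At a time $t'\le t$, the number $g$ of completed good blocks then satisfies $Lg\ge ct'-L-\varepsilon x$. The vertices of $G_{t'}$ are connected sets preserved by these blocks, and at most $N/s$ of them are larger than $s$. Consequently,
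$$G_{t'}\text{ has at most }C+C\Delta^KNe^{-ct'+6\varepsilon x}\text{ light vertices.}\tag{5}$$

**Active times.** Call a time *active* if at most an $\varepsilon$ fraction of the current vertices are light. Let $z_e$ be the fraction of current vertices crossed by $e$. An arrival of $e$ decreases the logarithm of the number of vertices by at least $y_e=-\log(1-z_e/2)\le\log2$. We claim that at active times
$$\sum_ew_ey_e\ge(1-10\varepsilon)c.$$

If at least a $2\varepsilon$ fraction of the vertices have $d(S)>c/\varepsilon$, then $\sum_ew_ez_e\ge2c$, and the claim follows from $y_e\ge z_e/2$. Otherwise, at least a $1-3\varepsilon$ fraction have $d^*(S)>(1-\varepsilon)J$. Then $\sum_ez_ew_e\log(1/w_e)\ge(1-4\varepsilon)J$, whereas $J_0\le J$. Using $\log(1/w_e)\le a\log2$ and $y_e\ge\log2-(1-z_e)$, we obtain
$$\sum_ew_ey_e\ge\frac{1}{a\log2}\sum_ey_ew_e\log\frac1{w_e}\ge\frac{(1-4\varepsilon)J\log2-4\varepsilon J}{a\log2}\ge(1-10\varepsilon)c.$$

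Start at a block boundary $t_0$. Let $A$ be the active time elapsed since $t_0$, and let $Y$ be the sum of $y_e$ over the arrivals at those times. Since $1-e^{-\varepsilon y_e}\ge\varepsilon(1-\varepsilon)y_e$, the process $\exp(\varepsilon(1-11\varepsilon)cA-\varepsilon Y)$ is a supermartingale. With probability at least $1-e^{-\varepsilon^2x}$, it never exceeds $e^{\varepsilon^2x}$. We require this for all $T+1$ block boundaries. Then every active interval $[t_0,t']\subseteq[0,t]$ satisfies
$$\log N_{t_0}-\log N_{t'}\ge c(t'-t_0)-12\varepsilon x.\tag{6}$$

**Conclusion.** Let $t'=(1-\varepsilon)t$. Let $t^*$ be the supremum of the inactive times up to $t'$, or $0$ if there are none. By (5), either $N_{t^*}\le C$ or $N_{t^*}\le C\Delta^KNe^{-ct^*+6\varepsilon x}$.

In the second case, apply (6) from the first block boundary after $t^*$, if it precedes $t'$. Whether or not it does, we get $N_t\le N_{t'}\le C\Delta^KNe^{-(1-19\varepsilon)x}$.

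In the first case, $G_{t'}$ has at most $k^C$ hedge $k$-cuts. A later block preserves a given one with probability at most $\varepsilon^2+\gamma^k\le1/2$. At least $\varepsilon x/L-2$ full blocks remain, so $N_t\ge k$ has probability at most $C2^{-\varepsilon x/L}$.

All failure probabilities together are at most $Ce^{-\theta x}$, where $\theta$ depends only on $\varepsilon$. ∎

### 3.4 Analysis: the conditioned process

We use two standard facts about relative entropy, written $\mathrm{KL}$. First, if arrivals under $\nu$ have bounded predictable intensities $w_e(t)$, and $\pi$ has constant rates $r_e$, then
$$\mathrm{KL}(\nu\|\pi)=\mathbb E_\nu\int\sum_e\Big(w_e(t)\log\frac{w_e(t)}{r_e}-w_e(t)+r_e\Big)dt\tag{7}$$
(see [Bré81, Ch. VI] for the likelihood ratio). Second, every event $\mathcal E$ satisfies
$$\nu(\mathcal E)\log\frac1{\pi(\mathcal E)}\le\mathrm{KL}(\nu\|\pi)+\log2.\tag{8}$$

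**Lemma 8.** *Let $0<\varepsilon\le1/14$, let $k$ be large in terms of $\varepsilon$, and let $a\ge k$. There is $C=C(\varepsilon,k,a)$ such that every $(k,\ell)$-connected hedge graph with $1\le\ell\le\varepsilon2^a\log n$ has $R(\tau)\le Cn^{(1+7\varepsilon)a+1}$ for all $\tau\le4\log(2n)$.*

*Proof.* Let $\tau$ maximize $R$ on this interval. We may assume $\tau>1/\ell$, as otherwise $R(\tau)\le e$. In particular $R'(\tau)\ge0$. In this proof, discarded hedges are kept as empty hedges.

Let $\nu$ be the process with rates $1$ on $[0,\tau]$, conditioned on $N_\tau\ge k$. Let $\chi_e$ indicate that $G_\tau/e$ has at least $k$ vertices. By Bayes' rule, the intensity of $e$ under $\nu$ is (the left limit of)
$$w_e(t)=\frac{P_{G_t/e}(\tau-t)}{P_{G_t}(\tau-t)}=\mathbb E_\nu[\chi_e\mid\text{history up to }t].$$
This is a martingale with values in $[0,1]$, and it equals $1$ once $e$ has arrived. Moreover, $D(w(0))=R'(\tau)/R(\tau)\ge0$.

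Put $j(t)=\mathbb E_\nu J(w(t))$. Since $D$ is affine and $J_0$ is concave and nonnegative, $j$ is nonincreasing, with $0\le j\le\ell$. Applying (7) with $r_e=1$ gives
$$\log R(\tau)=\int_0^\tau j(t)\,dt.$$

**Small rates.** Put $\beta=2^{-a}$. Setting the rates below $\beta$ to zero lowers $J(w(t))$ by an expected amount
$$g(t)=\mathbb E_\nu\sum_{e:\,w_e(t)<\beta}w_e(t)\Big(1+\log\frac1{w_e(t)}\Big).$$

Fix $y\le\beta$. A hedge $e$ arrives at most once while $w_e<y$, and such an arrival forces $\chi_e=1$. Stopping the martingale when it first drops to at most $y$ shows that this happens with probability at most $\frac y{1-y}\nu(\chi_e=0)$. Also $\sum_e\nu(\chi_e=0)=\ell-D(w(0))\le\ell$. Hence
$$\mathbb E_\nu\int_0^\tau\sum_{e:\,w_e(t)<y}w_e(t)\,dt\le\frac{y\ell}{1-\beta}.$$
Writing $\log(1/w)=\log(1/\beta)+\int_w^\beta dy/y$, we obtain
$$\int_0^\tau g(t)\,dt\le\frac{(2+a\log2)\beta\ell}{1-\beta}\le2\varepsilon a\log n.$$

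**Phases.** Take $\theta\le1$ from Lemma 7 and put $\eta=\varepsilon\theta/a$. Let $t_i=(1+\eta)^{i-\zeta}/\ell$ for $i\ge0$, with $\zeta\in[0,1]$, and truncate this sequence at $\tau$. Phase $i$ is $[t_i,t_{i+1}]$, and its length is $h_i\le\eta t_i$. There are $O(1+\log(\ell\tau)/\eta)$ phases. Averaging over $\zeta$ shows that some choice satisfies $\sum_ih_ig(t_i)\le2\int_0^\tau g$. Fix this choice.

Given the history up to $t_i$, let $\mathrm{KL}_i$ be the relative entropy of phase $i$ under $\nu$ with respect to the constant rates $w(t_i)$. By (7) and the martingale property,
$$\mathbb E_\nu\mathrm{KL}_i=\int_{t_i}^{t_{i+1}}\big(j(t_i)-j(t)\big)dt\le\eta t_i\big(j(t_i)-j(t_{i+1})\big).$$
Summation by parts gives $\sum_i\mathbb E_\nu\mathrm{KL}_i\le\eta\log R(\tau)$.

**Progress in one phase.** Let $\tilde w$ be $w(t_i)$ with its entries below $\beta$ set to zero, and put $x_i=h_iJ(\tilde w)/a$. Apply Lemma 7 to $G_{t_i}$, $\tilde w$ and time $h_i$, and let $\mathcal E$ be the event there. Further arrivals only make $\mathcal E$ less likely, so its probability under the rates $w(t_i)$ is also at most $Ce^{-\theta x_i}$. By (8),
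$$\theta x_i\,\nu(\mathcal E)\le\mathrm{KL}_i+\log(2C).$$
Under $\nu$ there are always at least $k$ vertices. So, conditionally on the history up to $t_i$,
$$\mathbb E_\nu[\log N_{t_i}-\log N_{t_{i+1}}]\ge(1-\varepsilon)x_i-\frac{\mathrm{KL}_i+\log(2C)}\theta-\log(C\Delta^C).$$
This is trivially true when $x_i\le0$.

We now take expectations and sum over the phases. The left sides add up to at most $\log n$. Since $\int_0^{t_0}j\le1$,
$$a\sum_i\mathbb E_\nu x_i=\sum_ih_i\big(j(t_i)-g(t_i)\big)\ge\log R(\tau)-1-4\varepsilon a\log n.$$
For fixed $\varepsilon,k,a$, both $\log\Delta$ and the number of phases are $O(\log\log(2n))$. Therefore
$$(1-2\varepsilon)\log R(\tau)\le(1+4\varepsilon)a\log n+O\big((\log\log(2n))^2\big),$$
which implies the lemma. ∎

*Proof of Theorem 4.* It remains to prove bound (1). Fix a small $\varepsilon$, and let $k_0$ be the threshold in Lemma 8. Put $b=\max\{1,\log_2(\ell/\log n)\}$. Then $(1-2^{-b})^{-\ell}\le n^2$, so Lemma 5 gives $R(\tau)\le n^{2k+b}$. This is at most $n^{(1+\varepsilon)M+2k_0}$ if $k<k_0$ or $b\ge2k/\varepsilon$.

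Otherwise, apply Lemma 8 with $a=\lceil M+\log_2(1/\varepsilon)\rceil$, which is bounded in terms of $k$ and $\varepsilon$. Rescaling $\varepsilon$ gives (1). ∎

## 4 The counting lemma

This section proves Lemma 6. A *constant* here is a positive number that depends only on the numerical parameters of the statement being proved. It does not depend on the ground set, or on the width defined below. A number is *small* if it is below a suitable constant.

### 4.1 Frames

A *frame* $(\mu,B)$ consists of a distribution $\mu$ on partitions of a finite set and a partition $B$ that is always preserved. The parts of $B$ are *atoms*, and $|B|$ is the *width*. A set is *trivial* if it is a union of atoms. The frame has *type* $(A,\gamma,q)$ if every refinement $Y$ of $B$ with $|B|+j$ parts satisfies
$$u(Y)\le\max\{A\gamma^j,q\}.$$

Suppose the type is $(1,\gamma,q)$ with $q$ small. Then a nontrivial set has $u\le\gamma$, and a set with $u\ge\delta>\gamma^{\alpha+1}$ splits at most $\alpha$ atoms. We use three operations.

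**Conditioning.** Let $\mu(H)\ge p$, and let $B'$ be a refinement of $B$ that is preserved throughout $H$. Then $(\mu|H,B')$ has type $(A/p,\gamma,q/p)$.

**Closing.** Let $\gamma<\gamma'<1$. By conditioning on an event of probability at least a constant $\kappa$, and adding at most a constant number of atoms, we can reach type $(1,\gamma',q/\kappa)$.

To see this, choose an integer $j_0$ with $A(\gamma/\gamma')^{j_0}<1$ and put $\kappa=(\gamma')^{j_0}$. Among refinements with $j\le j_0$ extra atoms, let $B'$ maximize $u(B')(\gamma')^{-j}$. Condition on $E_{B'}$, which has probability at least $(\gamma')^j\ge\kappa$. Let $Y$ refine $B'$ with $i$ further atoms. If $i+j\le j_0$, maximality bounds its conditional probability by $(\gamma')^i$. Otherwise that probability is at most $\max\{A\gamma^{i+j},q\}/(\gamma')^j\le\max\{(\gamma')^i,q/\kappa\}$.

**Averaging.** Let $\mathcal L$ be a family of sets with $u\ge\delta$. Let $0<\delta'<\delta$ and $\xi=(\delta-\delta')/2$. Let $H_0$ be the event that at least a $\delta-\xi$ fraction of $\mathcal L$ is preserved. Then $\mu(H_0)\ge\xi$. Moreover, for *every* $H\subseteq H_0$ of positive probability, at least a $\xi$ fraction of $\mathcal L$ has $u(X\mid H)\ge\delta'$. Both claims hold because a $[0,1]$-valued variable with mean at least $y$ is at least $y-\xi$ with probability at least $\xi$.

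### 4.2 Splitting a family

Suppose many sets share an element. Either one of them cuts many others nontrivially, or they have a common core, and conditioning on that core saves a factor $\gamma$.

**Lemma 9.** *Let $0<\gamma<\gamma'<1$ and $0<\delta'<\delta$. Let $(\mu,B)$ have type $(1,\gamma,q)$ with $q$ small, and let $\mathcal L$ be a nonempty family of sets with $u\ge\delta$. Suppose each $X\in\mathcal L$ has a* mark *$X^\circ$: a set that contains no atom and is preserved whenever $X$ is. Suppose all marks share an element. Then, for a constant $\eta$, there are an event $H$ with $\mu(H)\ge\eta$ and a subfamily $\mathcal L^*$ with $|\mathcal L^*|\ge\eta|\mathcal L|$ such that one of the following holds.*

*(i) Every $X\in\mathcal L^*$ has $u(X\mid H)\ge\delta'/\gamma$.*

*(ii) There is a frame $(\mu|H,B')$ of type $(1,\gamma',q/\eta)$, where $B'$ refines $B$ with at most a constant number of extra atoms. In this frame some mark $Z$ is trivial, and every $X\in\mathcal L^*$ has $u(X\mid H)\ge\delta'$ and $X^\circ\cap Z$ nontrivial.*

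*Proof.* Let $\xi=(\delta-\delta')/2$, and let $\theta$ be a small constant, chosen last. For a nonempty subfamily $\mathcal N$, let the random variable $p_{\mathcal N}$ be the fraction of $\mathcal N$ that is preserved. Norms are taken in $L^2(\mu)$, so $\delta\le\|p_{\mathcal N}\|\le1$.

Choose $\mathcal M\subseteq\mathcal L$ maximizing $|\mathcal M|^\theta\|p_{\mathcal M}\|^2$, and write $p=p_{\mathcal M}$. Then $|\mathcal M|\ge\delta^{2/\theta}|\mathcal L|$. If $\mathcal N$ is a fraction $\pi\in(0,1)$ of $\mathcal M$, then maximality gives
$$\|p\|^2+\pi\|p_{\mathcal N}-p\|^2\le\pi\|p_{\mathcal N}\|^2+(1-\pi)\|p_{\mathcal M\setminus\mathcal N}\|^2\le\big(\pi^{1-\theta}+(1-\pi)^{1-\theta}\big)\|p\|^2\le2^\theta\|p\|^2.$$
Hence
$$\|p_{\mathcal N}-p\|^2\le\theta/\pi.\tag{9}$$

Let $H_0=\{p\ge\delta-\xi\}$, so $\mu(H_0)\ge\xi$. Take $H\subseteq H_0$ with $\mu(H)\ge\kappa$, and apply (9) to the members with $u(X\mid H)<\delta'$. They form at most a $\theta/(\xi\kappa)^2$ fraction of $\mathcal M$. For the constants $\kappa$ used below, which do not depend on $\theta$, we make this fraction at most $1/10$.

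Call $X'\in\mathcal M$ *usable* if $u(X'\mid H_0)\ge\delta'$. At least $9/10$ of $\mathcal M$ is usable. For usable $X'$, condition on $H_0\cap E_{X'}$, refine $B$ by the mark of $X'$, and close with parameter $\gamma'$. This gives a frame $\Phi_{X'}$ with at most a constant number $j_0$ of extra atoms. In it, at least $9/10$ of $\mathcal M$ has $u\ge\delta'$. If for some usable $X'$ the set $X^\circ\cap X'^\circ$ is nontrivial in $\Phi_{X'}$ for at least $1/5$ of all $X\in\mathcal M$, then (ii) holds. Assume this is not the case.

Then, for at least $18/25$ of the ordered pairs $(X,X')$, the member $X'$ is usable and $X^\circ\cap X'^\circ$ is trivial in $\Phi_{X'}$. So for at least $2/5$ of the pairs this holds in both orders. Color each such pair by the set $X^\circ\cap X'^\circ$. A mark contains no atom of $B$, so it contains at most $2j_0$ atoms of its own frame. Hence each member sees at most $r=4^{j_0}$ colors.

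Put $\pi_0=1/(5r)$. A color $K$ is *popular for $X$* if $(X,X')$ has color $K$ for at least a $\pi_0$ fraction of all $X'$. At least $1/5$ of all pairs $(X,X')$ have a color that is popular for $X$. Fixing a suitable $X'$, and then one of its $r$ colors, gives a color $K$ that is popular for all members of a subfamily $\mathcal N$ of fraction at least $\pi_0$.

For $X\in\mathcal N$, let $\mathcal N_X$ be the members joined to $X$ in color $K$. On $E_X\setminus E_K$, no member of $\mathcal N_X$ is preserved. So (9) gives $\mathbb E[p;E_X\setminus E_K]\le\sqrt{\theta/\pi_0}$. Averaging over $X\in\mathcal N$ and using (9) for $\mathcal N$ gives
$$\mathbb E[p^2;E_K^c]\le2\sqrt{\theta/\pi_0}\le\xi^2.$$
Thus $\mathbb E[p;E_K]\ge\delta-\xi$, and at least a $\xi$ fraction of $\mathcal M$ has $\mu(E_X\cap E_K)\ge\delta'$. The set $K$ is nonempty and contains no atom of $B$, so $\mu(E_K)\le\gamma$. Hence (i) holds with $H=E_K$. ∎

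### 4.3 Counting all sets

In the next two proofs we fix constants
$$\gamma<\gamma_1<\gamma_2<\gamma_3<1,\qquad\delta>\delta_1>\delta_2>\gamma_3^{\alpha+1}.$$
A probability has *level $i$* if it lies in $(\gamma_3^{i+1},\gamma_3^i]$. The level of a product is at least the sum of the levels.

The case $r=1$ of the next lemma is the one we need. Larger $r$ arises in the induction.

**Lemma 10.** *Let $\alpha\ge0$ and $r\ge1$ be integers, $A\ge1$, $\varepsilon,\gamma\in(0,1)$ and $\delta>\gamma^{\alpha+1}$. There is $q>0$ such that for every $k$ there is $C$ with the following property. Let $(\mu,B)$ have type $(A,\gamma,q)$ and width at most $k$. Let $W_1,\dots,W_r$ be disjoint nonempty trivial sets. Let $\mathcal L$ be a family of sets with $u\ge\delta$ such that, for each $i$, the traces $X\cap W_i$ of its members are distinct. Then $|\mathcal L|\le C|W_1|^{\alpha+\varepsilon}$. If $r>\alpha$, then $|\mathcal L|\le C$.*

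*Proof.* First let $r>\alpha$. Averaging and closing give a frame of type $(1,\gamma_1,q_1)$, with $q_1$ small, in which a constant fraction of $\mathcal L$ has $u\ge\delta_1$. Each such member splits at most $\alpha$ atoms, so one of its $r$ traces is trivial. The number of trivial sets is bounded in terms of the width, and the claim follows.

Now let $1\le r\le\alpha$. We use induction, upward on $\alpha$ and downward on $r$. We will choose a large constant $\Lambda$, then $q$, and finally $C$. The symbols $c_1,c_2$ denote constants independent of $\Lambda$. The symbol $C'$ denotes numbers that may depend on $\Lambda$ and $k$, but not on $C$. Take a counterexample with $n=|W_1|$ minimum. Since $C<|\mathcal L|\le2^n$, we can make $n$ as large as we like.

**Step 1: small marks.** Condition on the event $H_0$ given by averaging from $\delta$ to $\delta_1$, and close the frame. Suppose some $X\in\mathcal L$ now has $u(X)\ge\delta_1$ and splits an atom inside $W_1$ into two parts of size at least $n/\Lambda$ each. Then condition on $E_X$, refine by $X$, close again, and repeat.

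Each repetition lowers the sum of the squared atom sizes in $W_1$ by at least $2n^2/\Lambda^2$. So there are at most $\Lambda^2$ closings, and we let each raise $\gamma$ by $(\gamma_1-\gamma)/\Lambda^2$. We end with a frame $(\mu_1,B_1)$ of type $(1,\gamma_1,q_1)$, where $q_1$ is small and $|B_1|\le C'$. By averaging, a fraction of $\mathcal L$ that is independent of $\Lambda$ has $u\ge\delta_1$ in this frame.

For each such $X$, let $X^\circ$ be the union of the smaller sides of the atoms in $W_1$ that $X$ splits. This is a mark in the sense of Lemma 9, and $|X^\circ|\le\alpha n/\Lambda$. It differs from $X\cap W_1$ by a trivial set. At most $2^{|B_1|}$ marks are empty, which is negligible when $C$ is large.

Group the other members by the power of two $\lambda$ with $n/(2\lambda)<|X^\circ|\le n/\lambda$. Then $\Lambda/(2\alpha)\le\lambda\le n$. Since $\sum_\lambda\lambda^{-\varepsilon/2}$ converges, some group contains at least $c_1\lambda^{-\varepsilon/2}|\mathcal L|$ members. Some element lies in at least a $1/(2\lambda)$ fraction of their marks. Apply Lemma 9 to the members whose marks contain this element, with parameters $\gamma_1,\gamma_2,\delta_1,\delta_2$. We obtain $\mathcal L^*$ with
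$$|\mathcal L^*|\ge c_2\,C\,\lambda^{-1-\varepsilon/2}\,n^{\alpha+\varepsilon}.\tag{10}$$

In outcome (i), its members have conditional probability at least $\delta_2/\gamma_1>\gamma_1^\alpha$. Induction on $\alpha$ gives $|\mathcal L^*|\le C'n^{\alpha-1+\varepsilon/2}$. As $\lambda\le n$, this contradicts (10) for large $C$.

**Step 2: two pieces.** So outcome (ii) holds. It gives a frame $(\mu_2,B_2)$ of type $(1,\gamma_2,q_2)$ and a trivial set $Z\subset W_1$ with $|Z|\le\sigma:=n/\lambda$. In this step, triviality and $u$ refer to this frame. For $X\in\mathcal L^*$ put
$$I=X\cap Z,\qquad O=X\cap(W_1\setminus Z).$$
Both pieces are preserved whenever $X$ is, together they determine $X$, and $I$ is nontrivial. We divide $\mathcal L^*$ into three classes.

*$O$ is trivial.* In the original frame, identify each atom of $B_2$ inside $W_1\setminus Z$ to a single element, and coarsen the random partition accordingly. This keeps the type and the width. It also keeps the members of this class, their distinct traces and their probabilities. The set $W_1$ shrinks to at most $\sigma+|B_2|<n$ elements. By minimality, the class has at most $C(\sigma+|B_2|)^{\alpha+\varepsilon}$ members.

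*$O$ is nontrivial, and $u(O\mid E_I)$ or $u(I\mid E_O)$ has positive level.* Both $u(I)$ and $u(O)$ have positive level. Suppose that $u(O\mid E_I)$ does too, and let $i$ be the level of $u(I)$. Since $u(I)\,u(O\mid E_I)\ge\delta_2$, we have $1\le i\le\alpha-1$, and $u(O\mid E_I)$ has level at most $\alpha-i$. By induction on $\alpha$, there are at most $C'\sigma^{i+\varepsilon/4}$ choices for $I$. For each of them, induction in the frame conditioned on $E_I$ leaves at most $C'n^{\alpha-i+\varepsilon/4}$ choices for $O$.

In the other case we choose $O$ first, and the bound has the same form. So this class has at most $C'\sigma n^{\alpha-1+\varepsilon/2}$ members.

*The remaining members.* Both conditional probabilities have level $0$. By the case $\alpha=0$, each $I$ occurs with at most $C'$ sets $O$, and each $O$ with at most $C'$ sets $I$. So a $1/(2C')$ fraction of the class has distinct traces on each of the $r+1$ sets $Z,\ W_1\setminus Z,\ W_2,\dots,W_r$. By induction on $r$, the class has at most $C'\sigma^{\alpha+\varepsilon}$ members.

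Add the three bounds and divide by $C\lambda^{-1-\varepsilon/2}n^{\alpha+\varepsilon}$. Using (10), $\alpha\ge1$ and $\lambda\le n$, we get
$$c_2\le4\lambda^{-\varepsilon/2}+4|B_2|^2n^{-\varepsilon/2}+2C'/C.$$
Choose $\Lambda$ so that the first term is below $c_2/3$. Then choose $C$, and with it $n$, so large that the other two terms are as well. This is a contradiction. ∎

### 4.4 Counting connected sets

In a frame of type $(A,\gamma,q)$, call a family $\mathcal L$ *$\Delta$-guarded* if it has the following property. For every set $Y$ with $u(Y)>q$, there is a set of at most $\Delta$ elements outside $Y$ that meets every $X\in\mathcal L$ with $X\supsetneq Y$. This property survives conditioning and closing, because they divide $q$ by a lower bound on the probability of the event.

**Lemma 11.** *Let $\alpha,A,\varepsilon,\gamma,\delta$ be as in Lemma 10. There is $q>0$ such that for every $k$ there is $C$ with the following property. In a frame of type $(A,\gamma,q)$ and width at most $k$, let $\mathcal L$ be a $\Delta$-guarded family of sets with $u\ge\delta$ and size at most $\sigma$, where $\Delta,\sigma\ge1$. Then $|\mathcal L|\le C\Delta^\alpha\sigma^{\alpha+\varepsilon}$.*

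*Proof.* We use induction on $\alpha$. The case $\alpha=0$ follows from Lemma 10. For $\alpha\ge1$, average and close, losing a constant factor. We now have type $(1,\gamma_1,q_1)$ and $u\ge\delta_1$.

Group the members by the union $Y$ of the atoms they contain. The number of groups is bounded in terms of the width. Apart from $Y$ itself, every member of a group contains one of $\Delta$ elements outside $Y$. It therefore suffices to bound, by $C\Delta^{\alpha-1}\sigma^{\alpha+\varepsilon}$, the number of members with a given $Y$ and a given such element. Apply Lemma 9 to them, with marks $X^\circ=X\setminus Y$.

In outcome (i), induction gives the bound directly. In outcome (ii), $|Z|\le\sigma$, and $I=X^\circ\cap Z$ has probability of some level $i\in[1,\alpha]$. By Lemma 10 with $r=1$ and $W_1=Z$, there are at most $C\sigma^{i+\varepsilon/2}$ choices for $I$. Given $I$, the probability $u(X\mid E_I)$ has level at most $\alpha-i$. Induction leaves at most $C\Delta^{\alpha-i}\sigma^{\alpha-i+\varepsilon/2}$ choices for $X$. Summing over $i$ finishes the proof. ∎

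*Proof of Lemma 6.* Choose $\gamma'>\gamma$ and $\delta'<\delta$ with $\delta'>(\gamma')^{\alpha+1}$. Given any family $\mathcal L$ of sets with $u\ge\delta$, take $H_0$ and $\xi$ from averaging. Among partitions with at most $k$ parts, let $B$ maximize $\mu(H_0\cap E_B)(\gamma')^{-|B|}$. Put $H=H_0\cap E_B$, so that $\mu(H)\ge\xi(\gamma')^k$.

The frame $(\mu|H,B)$ has type $(1,\gamma',q)$ with $q=(\gamma/\gamma')^k/\xi$. This follows from maximality for refinements with at most $k$ parts, and from (a) for the others. For large $k$, the value $q$ is small. At least a $\xi$ fraction of $\mathcal L$ has $u(X\mid H)\ge\delta'$. For $\alpha=0$, Lemma 10 finishes the proof.

For $\alpha\ge1$, let $\mathcal L$ consist of the connected sets with $u\ge\delta$ and size at most $\sigma$ that contain a fixed vertex $v$. We check that $\mathcal L$ is $\Delta$-guarded. For $Y=\emptyset$, use $\{v\}$. If $Y\ne\emptyset$ and $u(Y\mid H)>q$, then $u(Y)>\gamma^k$, so by (b) at most $\Delta$ hedges cross $Y$. For each of them, pick a vertex outside $Y$ in a component that meets $Y$.

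Let $X\supsetneq Y$ be a vertex of $G/F$. Some hedge of $F$ crosses $Y$, and every component of that hedge meeting $Y$ lies inside $X$. So $X$ contains the vertex picked for it.

Lemma 11 now gives $|\mathcal L|\le C\Delta^\alpha\sigma^{\alpha+\varepsilon}$. Summing over $v$, at most $2CN\Delta^\alpha\sigma^{\alpha-1+\varepsilon}$ connected sets with $u\ge\delta$ have size in $(\sigma/2,\sigma]$. Summing over powers of two $\sigma\le2s$ proves the lemma. ∎

## 5 Lower bound

The second construction below uses cyclic shifts in a way modeled on the padding edges of [JLM+23].

*Proof of Theorem 3.* A hedge whose only component is the whole vertex set belongs to every cut-set. Adding such hedges raises the optimum without changing the number of solutions. So it suffices to give examples with optimum at most $\ell$. The $n$-cycle has optimum $k$ and $\binom nk$ solutions.

For the second claim, put $t=\lfloor\ell/d\rfloor+1$ and choose a prime $q\in[\ell+k,2(\ell+k)]$. Start from the set $\{0,1\}^d\times\mathbb Z_q$, which has at most $n$ elements, and identify all pairs $(x,0)$ to a single vertex $z$. For $1\le i\le d$ and $0\le j<t$, the hedge $e_{i,j}$ consists of the edges
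$$(x,y)\,(x+\mathbf e_i,\,y+j)\qquad\text{for all }x\text{ with }x_i=0\text{ and all }y\in\mathbb Z_q.$$

For $j\ne j'$, the hedges $e_{i,j}$ and $e_{i,j'}$ together connect $(x,y)$ to $(x,y+j-j')$ whenever $x_i=0$. As $q$ is prime, they connect every vertex to $z$. So every cut-set misses at most $d$ hedges.

Conversely, keep one hedge $e_{i,j_i}$ for each $i$. The label $y-\sum_ix_ij_i\in\mathbb Z_q$ is constant along the kept edges. The pairs identified to $z$ use at most $d(t-1)+1\le\ell+1$ labels. At least $k-1$ other labels remain, so there are at least $k$ components. Hence the optimum is $d(t-1)\le\ell$, and there are $t^d\ge(\ell/d)^d$ solutions. ∎

## 6 Conclusion

We determined the exponent for listing minimum hedge $k$-cuts up to a factor $1+o(1)$, for $k\le\ell\le n^{o(1)}$. Several questions remain.

The natural sharper statement is a bound $f(k)\,n^{M+O(1)}$. We have not proved it in general, and our $c_\varepsilon$ and $f_\varepsilon$ are very large. It does hold when $b=\log_2(\ell/\log n)$ satisfies $b\ge3$ and $2^b\ge b^{k-1}$, because (3) is then true with $a=b+3$. Indeed, for $1-x\le1/b$ the left side of (3) is at most $2^{-b-3}e^2\le2^{-b}$. For $1-x\ge1/b$, the function $a\log(1-x/2)-(k-1)\log(1-x)$ is convex in $\log(1-x)$ and nonpositive at both ends. Lemma 5 then gives $R(\tau)\le n^{b+5}$.

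When $\ell=n^{\Omega(1)}$, Theorems 2 and 3 no longer match in the leading constant of the exponent.

Finally, Theorem 3 limits only algorithms that list all solutions. We do not answer the question of [FGK+25] whether a single minimum hedge cut can be found in time $2^{o(\ell)}(n+m)^{O(1)}$.
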